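\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\, ,\,#2\right\rangle}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\Span}{\overline{\operatorname{span}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ty}{\emptyset}

\begin{document}

\title[Parseval Frames by a Maximum Principle]{Parseval Frames from Row Co-isometries by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider operators $V_0,\dots,V_{N-1}$ with $\sum_iV_iV_i^*=I$ whose adjoints move a finite orthonormal set along the edges of a graph. Christoffersen, Dutkay, Picioroaga and Weber gave conditions under which iterates of one of these vectors form a Parseval frame precisely when the Cuntz dilation is irreducible.

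We give a short, self-contained proof of their theorem, and of their two companion theorems on iterated function systems. It needs no recurrence theorem, no first-passage series and no commutant lifting. It also yields a necessary and sufficient condition for the frame property.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

Many orthonormal bases are obtained by applying words in a few operators to a single vector. Often the operators satisfy the relations of Cuntz \cite{Cun77},
$$\sum_{i=0}^{N-1}S_iS_i^*=I,\qquad S_i^*S_j=\delta_{i,j}I.$$
Dutkay, Picioroaga and Song \cite{DPS14} showed that Walsh bases arise in this way, as do Fourier bases on fractal measures of the kind discovered by Jorgensen and Pedersen \cite{JP98}.

Operators that satisfy only the first relation form a row co-isometry. They are compressions of Cuntz isometries \cite{Pop89,BJKW00}, so one expects them to generate Parseval frames. Such frames were constructed from weighted exponentials in \cite{PW17,DR17} and from step functions in \cite{DR18}. Dilations of finite-dimensional row co-isometries were classified in \cite{DKS01}, and those that come from random walks were studied in \cite{CD20}.

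Christoffersen, Dutkay, Picioroaga and Weber \cite{CDPW22} found a common explanation for these frames. Their main theorem, Theorem \ref{main} below, concerns a row co-isometry that acts on a subspace as a finite random walk. Two further theorems treat walks driven by contractions of a metric space. Their proof of the main theorem, the only one we know, starts from the recurrence of a Markov chain. It expands the basis vectors in first-passage series, estimates the remainders, sums the frame coefficients over strings of cycle words, and passes to a limit. It also relies on the commutant lifting theorem and the uniqueness of the dilation from \cite{BJKW00}.

In this paper we replace those steps by three observations. First, the squared distance from a basis vector to a suitable subspace is a subharmonic function on the graph, and the maximum principle forces it to vanish (Lemma \ref{return}). Second, the frame identity comes from an equality between two products of projections, \eqref{twoproj}, which can be checked on one generator at a time. Third, commutant lifting can be replaced by a density argument (Lemma \ref{unique}). For walks driven by contractions we compute the commutant once, and read off completeness, irreducibility and disjointness together. Apart from the existence of the dilation, the only outside result used is the existence of the attractor of an iterated function system, and the main theorem does not need it.

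Several ingredients are borrowed. The factorization of words and the proof of Theorem \ref{main}(a) are those of \cite{CDPW22}. So are the use of first arrivals at a vertex, the idea of testing the commutant on the numbers $\ip{Ae_t}{e_t}$, and the separation argument for Theorem \ref{frames}. The maximum principle is classical; it is applied to transfer operators in \cite{CCR96,DPS14} and in the second half of \cite{CDPW22}. Proving completeness through the function $\|Pe_t\|^2$, for a projection $P$, goes back to \cite{JP98} and appears for Cuntz isometries in \cite[Theorem 3.1]{DPS14}. Lemma \ref{return} adapts this by letting the subspace depend on $t$. Lemma \ref{unique} is a variant of the easy, injective half of commutant lifting; compare \cite[Section 3]{CD20}.

Section 2 fixes the terminology and Section 3 contains the statements. They are proved in Section 4, together with an exact criterion for the frame property. Three small examples in Section 5 show the role of the hypotheses.

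\section{Preliminaries and notations}

Hilbert spaces are complex and nonzero, inner products are linear in the first variable, and subspaces are closed. The projection onto $Y$ is $P_Y$. An indexed family $(x_k)$ in $K$ is a {\it Parseval frame} if $\sum_k|\ip{v}{x_k}|^2=\|v\|^2$ for every $v\in K$.

Fix $N\geq2$. We write $\Omega$ for the set of finite words in the digits $0,\dots,N-1$, and $|\omega|$ for the length of $\omega$. The empty word $\ty$ belongs to $\Omega$ and is a prefix of every word. For $\omega=\omega_1\dots\omega_n$ put $V_\omega=V_{\omega_1}\cdots V_{\omega_n}$, with $V_\ty=I$, and define $S_\omega$ likewise.

\begin{definition}
Bounded operators $V_0,\dots,V_{N-1}$ on $K$ form a {\it row co-isometry} if $\sum_iV_iV_i^*=I$. Let $S_0,\dots,S_{N-1}$ satisfy the Cuntz relations on $H$. A subspace is {\it co-invariant} if every $S_i^*$ preserves it, and {\it reducing} if every $S_i$ does too. The {\it commutant} consists of the operators that commute with all $S_i$ and $S_i^*$. The representation is {\it irreducible} if its commutant is $\bc I$.

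We call $(H,S_i)$ the {\it Cuntz dilation} of $(K,V_i)$ if $K\subseteq H$, $S_i^*|_K=V_i^*$ for all $i$, and $H$ is the only reducing subspace that contains $K$.
\end{definition}

Every row co-isometry has a Cuntz dilation, unique up to unitary equivalence \cite[Theorem 5.1]{BJKW00}. Our proofs use only the defining properties. From now on $(K,V_i)$ is a row co-isometry and $(H,S_i)$ is its Cuntz dilation.

The Cuntz relations show that $S_\omega^*S_{\omega'}=0$ unless one of the two words is a prefix of the other, and that
\begin{equation}\label{resolve}
\ip xy=\sum_{|\omega|=n}\ip{S_\omega^*x}{S_\omega^*y},\qquad(x,y\in H,\ n\geq0).
\end{equation}
Taking adjoints in $S_\omega^*P_K=V_\omega^*P_K$ gives
\begin{equation}\label{compress}
P_KS_\omega=V_\omega P_K,\qquad(\omega\in\Omega).
\end{equation}
For a co-invariant subspace $Y$ put $[Y]=\Span\{S_\omega y:\omega\in\Omega,\ y\in Y\}$. Each $S_i^*S_\omega y$ is $0$, or $S_i^*y$, or of the form $S_{\omega'}y$. Hence $[Y]$ is the smallest reducing subspace containing $Y$; in particular $[K]=H$.

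\begin{definition}\label{walk}
Suppose that unit vectors $e_t\in K$, $t\in\mathcal T$, satisfy
\begin{equation}\label{step}
V_i^*e_t=\nu_i(t)e_{g_i(t)}
\end{equation}
for some maps $\nu_i:\mathcal T\to\bc$ and $g_i:\mathcal T\to\mathcal T$. For $\omega=\omega_1\dots\omega_n$ set
$$g_\omega=g_{\omega_n}\circ\dots\circ g_{\omega_1},\qquad \nu_\omega(t)=\prod_{k=1}^n\nu_{\omega_k}\bigl(g_{\omega_1\dots\omega_{k-1}}(t)\bigr).$$
The word $\omega$ is {\it possible from} $t$ if $\nu_\omega(t)\neq0$, and then it {\it leads from $t$ to} $g_\omega(t)$. A set $F\subseteq\mathcal T$ is {\it invariant} if no word leads from a point of $F$ to a point outside $F$.
\end{definition}

In this situation the Cuntz relations give
\begin{equation}\label{basic}
S_\omega^*e_t=\nu_\omega(t)e_{g_\omega(t)},\qquad \sum_{|\omega|=n}|\nu_\omega(t)|^2=1,\qquad e_t=\sum_i\nu_i(t)S_ie_{g_i(t)}.
\end{equation}

\begin{definition}
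Following \cite{CDPW22}, $\{V_i\}$ {\it acts on $K_0\subseteq K$ as a random walk on $M$} if \eqref{step} holds with $\mathcal T=M$ finite, $(e_t)_{t\in M}$ is an orthonormal basis of $K_0$, and no digit leads from two different points to the same point. The space $K_0$ is then co-invariant. The action is
\begin{itemize}
\item {\it irreducible} if for all $s,t\in M$ some word leads from $s$ to $t$;
\item {\it simple} if every operator $T$ on $K_0$ with $T=P_{K_0}\sum_iV_iTV_i^*|_{K_0}$ is scalar;
\item {\it reversing} if $V_ie_{g_i(t)}=\cj{\nu_i(t)}\,e_t$ whenever $\nu_i(t)\neq0$;
\item {\it separating} if for $s\neq t$ no sufficiently long word is possible from both $s$ and $t$.
\end{itemize}
A {\it loop} at $c\in M$ is a word, possibly empty, that leads from $c$ to $c$. A {\it cycle word} for $c$ is a nonempty loop that has no nonempty loop as a proper prefix. Cutting at the returns to $c$ shows that the loops are exactly the products of cycle words.
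\end{definition}

\section{Main Results}

The first statement is \cite[Theorem 3.1]{CDPW22}. Simplicity is a standing hypothesis there; here it is attached only to the assertions that use it.

\begin{theorem}\label{main}
Let $\{V_i\}$ act on $K_0\subseteq K$ as an irreducible random walk on $M$, and let $c\in M$. Write $\Omega_c^{(0)}$ for the set of words that have no cycle word for $c$ as a suffix. Write $\Omega_c^{(n)}$ for the set of products $\omega_0\beta_1\dots\beta_n$, with $\omega_0\in\Omega_c^{(0)}$ and each $\beta_k$ a cycle word for $c$. Put
$$\mathcal E_c^{(n)}=\{S_\omega e_c:\omega\in\Omega_c^{(n)}\},\quad H_c^{(n)}=\Span\,\mathcal E_c^{(n)},\quad H_c=\Span\{S_\omega e_c:\omega\in\Omega\}.$$
\begin{enumerate}
\item[(a)] Each $\mathcal E_c^{(n)}$ is an orthonormal basis of $H_c^{(n)}$.
\item[(b)] $H_c^{(0)}\subseteq H_c^{(1)}\subseteq H_c^{(2)}\subseteq\cdots$.
\item[(c)] The union of the sets $\mathcal E_c^{(n)}$ is $\{S_\omega e_c:\omega\in\Omega\}$.
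\item[(d)] The subspace $H_c=\cj{\bigcup_nH_c^{(n)}}=[K_0]$ is reducing, and $(H_c,S_i|_{H_c})$ is the Cuntz dilation of $(K_0,P_{K_0}V_i|_{K_0})$. It is irreducible if the action is simple.
\end{enumerate}
For a simple action, these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $H_c=H$;
\item[(ii)] $(H,S_i)$ is irreducible;
\item[(iii)] every bounded operator $T$ on $K$ with $\sum_iV_iTV_i^*=T$ is scalar.
\end{enumerate}
For a reversing action,
\begin{enumerate}
\item[(e)] every $v\in K$ and $n\geq0$ satisfy
$$\bigl\|P_{H_c^{(n)}}v\bigr\|^2=\bigl\|P_{H_c^{(0)}}v\bigr\|^2=\|P_{H_c}v\|^2=\sum_{\omega\in\Omega_c^{(0)}}|\ip{v}{V_\omega e_c}|^2,$$
\end{enumerate}
and condition {\rm(i)} is equivalent to
\begin{enumerate}
\item[(iv)] $\{V_\omega e_c:\omega\in\Omega_c^{(0)}\}$ is a Parseval frame for $K$.
\end{enumerate}
Thus {\rm(i)--(iv)} are equivalent when the action is both simple and reversing.
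\end{theorem}

The other two statements are \cite[Theorems 3.5 and 3.6]{CDPW22}. Their setting is as follows.

\begin{assumptions}\label{ass}
In Definition \ref{walk}, $(\mathcal T,d)$ is a complete metric space, $t\mapsto e_t$ is continuous, and $\Span\{e_t:t\in\mathcal T\}=K$. The maps $g_i$ have a common Lipschitz constant $r<1$.
\end{assumptions}

By a {\it minimal set} we mean a set that is minimal among the nonempty compact invariant subsets of $\mathcal T$. For such a set $M$, put
$$K(M)=\Span\{e_t:t\in M\},\qquad H(M)=\Span\{S_\omega e_t:\omega\in\Omega,\ t\in M\}.$$

\begin{theorem}\label{decomp}
Under Assumptions \ref{ass} the minimal sets are finite in number, say $M_1,\dots,M_p$. Each $K(M_j)$ is invariant under all $V_i^*$, each $H(M_j)$ is reducing, and $H$ is the orthogonal sum of the $H(M_j)$. The representations on these summands are irreducible and pairwise disjoint, that is, no nonzero operator between two different summands intertwines all $S_i$ and $S_i^*$.
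\end{theorem}

\begin{theorem}\label{frames}
Suppose also that every $g_i$ is injective and every $M_j$ is finite, and choose $c_j\in M_j$. Then $\{V_i\}$ acts on $K(M_j)$ as an irreducible and separating random walk on $M_j$. If these actions are all reversing, then
$$\{V_\omega e_{c_j}:1\leq j\leq p,\ \omega\in\Omega_{c_j}^{(0)}\}$$
is a Parseval frame for $K$.
\end{theorem}

When $\nu_i(t)=0$ the value $g_i(t)$ plays no role, and in restricting the walk to $M_j$ we may replace it by $t$. The range $j\leq p-1$ printed in \cite[Theorem 3.6]{CDPW22} is a misprint for $j\leq p$, which is what the proof there uses.

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Write $e=e_c$. All loops and cycle words are taken at $c$.

\begin{lemma}\label{words}
Each word is a product $\omega_0\beta_1\dots\beta_n$, with $\omega_0\in\Omega_c^{(0)}$, $n\geq0$ and cycle words $\beta_k$, in exactly one way.
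\end{lemma}

\begin{proof}
Delete cycle words from the right for as long as possible. This gives a factorization, and it is the only one provided that no word ends in two different cycle words. So suppose that $\beta$ and $\gamma\beta$ are both cycle words, with $\gamma\neq\ty$. Then $\beta$ leads to $c$ from both $c$ and $g_\gamma(c)$. No digit merges two points, so $g_\gamma(c)=c$. Thus the proper prefix $\gamma$ of $\gamma\beta$ is a nonempty loop, a contradiction.
\end{proof}

(a), (c). The lemma gives (c). Call $\omega_0$ the {\it root} of the word and $n$ its {\it level}. Appending a nonempty loop preserves the root and raises the level. The unit vectors $S_\omega e$ and $S_{\omega'}e$ are orthogonal unless one word is a prefix of the other, and by \eqref{basic},
$$\ip{S_{\omega\gamma}e}{S_\omega e}=\ip{e}{S_\gamma^*e}=
\begin{cases}\cj{\nu_\gamma(c)}&\text{if $\gamma$ is a loop,}\\ 0&\text{otherwise.}\end{cases}$$
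So two distinct words with non-orthogonal vectors have the same root and different levels. This proves (a), and also the formula
\begin{equation}\label{root}
P_{H_c^{(0)}}S_{\omega\gamma}e=\cj{\nu_\gamma(c)}\,S_\omega e,\qquad(\omega\in\Omega_c^{(0)},\ \gamma\text{ a loop}).
\end{equation}

(b), (d). Here we use the maximum principle, which we state in the generality of Definition \ref{walk}.

\begin{lemma}\label{max}
Let $f$ be a real function on an invariant set $F$ that is {\rm subharmonic}, in the sense that
$$f(t)\leq\sum_{i:\,\nu_i(t)\neq0}|\nu_i(t)|^2f(g_i(t)),\qquad(t\in F).$$
Then the points where $f$ attains its maximum form an invariant set.
\end{lemma}

\begin{proof}
At such a point the right side is an average, with positive weights, of numbers not exceeding $f(t)$. So each of them equals $f(t)$.
\end{proof}

\begin{lemma}\label{return}
We have $K_0\subseteq H_c$ and $e\in\Span\{S_\beta e:\beta\text{ a cycle word}\}$.
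\end{lemma}

\begin{proof}
For $t\in M$ let $W_t$ be the set of words that lead from $t$ to $c$ while none of their proper prefixes does; thus $W_c=\{\ty\}$. If $\nu_i(t)\neq0$ and $\omega\in W_{g_i(t)}$, then $i\omega$ lies in $W_t$ when $t\neq c$, and is a cycle word when $t=c$. Put
$$Y_t=\Span\{S_\omega e:\omega\in W_t\},\qquad y_t=P_{Y_t}e_t,\qquad f(t)=\dist(e_t,Y_t)^2.$$
For $t\neq c$ the vector $\sum_i\nu_i(t)S_iy_{g_i(t)}$ belongs to $Y_t$. Comparing it with the expression for $e_t$ in \eqref{basic}, we get
$$f(t)\leq\Bigl\|\sum_i\nu_i(t)S_i\bigl(e_{g_i(t)}-y_{g_i(t)}\bigr)\Bigr\|^2=\sum_i|\nu_i(t)|^2f(g_i(t)).$$
The same inequality holds at $c$, because $f(c)=0$. By Lemma \ref{max} and irreducibility, $f$ attains its maximum at $c$. Hence $f=0$, and $e_t\in Y_t\subseteq H_c$ for every $t$. In particular, each term of $e=\sum_i\nu_i(c)S_ie_{g_i(c)}$ lies in the closed span of the vectors $S_\beta e$ with $\beta$ a cycle word.
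\end{proof}

Applying $S_\omega$, $\omega\in\Omega_c^{(n)}$, to the second assertion gives $S_\omega e\in H_c^{(n+1)}$, which is (b). By (c), the union of the $H_c^{(n)}$ is dense in $H_c$. The first assertion gives $H_c=[K_0]$, the smallest reducing subspace containing $K_0$. Moreover $S_i^*|_{K_0}$ is the adjoint of $P_{K_0}V_i|_{K_0}$, and these compressions form a row co-isometry by \eqref{resolve}. So $H_c$ carries their Cuntz dilation. This proves (d), except for irreducibility, which we treat with (i)--(iii).

(e), (iv). Since $\ip{v}{S_\omega e}=\ip{v}{V_\omega e}$ for $v\in K$, part (a) shows that
\begin{equation}\label{bessel}
\bigl\|P_{H_c^{(0)}}v\bigr\|^2=\sum_{\omega\in\Omega_c^{(0)}}|\ip{v}{V_\omega e}|^2,\qquad(v\in K).
\end{equation}
Assume that the action is reversing. Applying the definition one digit at a time gives
\begin{equation}\label{rev}
V_\gamma e=\cj{\nu_\gamma(c)}\,e\qquad\text{for every loop $\gamma$.}
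\end{equation}
For $\omega\in\Omega_c^{(0)}$ and a loop $\gamma$, the relations \eqref{compress}, \eqref{rev} and \eqref{root} yield
$$P_KS_{\omega\gamma}e=V_\omega V_\gamma e=\cj{\nu_\gamma(c)}\,V_\omega e=P_KP_{H_c^{(0)}}S_{\omega\gamma}e.$$
The vectors $S_{\omega\gamma}e$ span a dense subspace of $H_c$, so
\begin{equation}\label{twoproj}
P_KP_{H_c}=P_KP_{H_c^{(0)}}.
\end{equation}
Taking adjoints, $P_{H_c}v=P_{H_c^{(0)}}v$ for $v\in K$. As $H_c^{(0)}\subseteq H_c^{(n)}\subseteq H_c$, this vector is also $P_{H_c^{(n)}}v$. With \eqref{bessel} we obtain (e). Condition (iv) now says that $K\subseteq H_c$. Since $H_c$ is reducing, this is equivalent to (i).

(i)--(iii). Call a bounded operator $T$ on a co-invariant subspace $Y$ {\it harmonic} if
\begin{equation}\label{harm}
\ip{Tx}{y}=\sum_{|\omega|=n}\ip{TS_\omega^*x}{S_\omega^*y},\qquad(x,y\in Y),
\end{equation}
holds for $n=1$, and hence, by iteration, for all $n$. Compressing a harmonic operator to a smaller co-invariant subspace gives a harmonic operator. By \eqref{resolve}, any operator on $Y$ that commutes with all $S_i^*|_Y$ is harmonic. Condition (iii) says that the harmonic operators on $K$ are scalar, and simplicity says the same of $K_0$.

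\begin{lemma}\label{unique}
Let $Y_0$ and $Y$ be co-invariant, with $Y_0\subseteq Y\subseteq[Y_0]$. If $T$ is harmonic on $Y$ and its compression to $Y_0$ is $\lambda I$, then $T=\lambda I$.
\end{lemma}

\begin{proof}
Subtracting $\lambda I$, we may assume $\lambda=0$. Extend $T$ by zero on $Y^\perp$, and denote the right side of \eqref{harm} by $b_n(x,y)$ for all $x,y\in H$. By Cauchy--Schwarz and \eqref{resolve}, $|b_n(x,y)|\leq\|T\|\|x\|\|y\|$. Suppose that $x$ and $y$ are finite sums of vectors $S_\alpha v$ with $v\in Y_0$. Once $n$ exceeds all the lengths $|\alpha|$, the vectors $S_\omega^*x$ and $S_\omega^*y$ with $|\omega|=n$ lie in $Y_0$, so $b_n(x,y)=0$. By density, $b_n(x,y)\to0$ for all $x,y\in[Y_0]$. For $x,y\in Y$ this sequence is constant, equal to $\ip{Tx}{y}$.
\end{proof}

Assume that the action is simple. By the lemma, the harmonic operators on any co-invariant subspace $Y$ between $K_0$ and $H_c$ are scalar. The choice $Y=H_c$ gives the irreducibility in (d), and hence (i)$\Rightarrow$(ii). When (i) holds we may also choose $Y=K$, which gives (iii).

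Conversely, $P_{H_c}$ belongs to the commutant and fixes $e$. Under (ii) it is therefore the identity, which is (i). Under (iii) its compression to $K$ is the identity, so $K\subseteq H_c$, and again (i) holds.
\end{proof}

The same proof tells exactly when (iv) holds, whether or not the action is simple or reversing.

\begin{proposition}\label{sharp}
Let $\{V_i\}$ act on $K_0$ as an irreducible random walk. Then {\rm(iv)} holds if and only if $H_c=H$ and $V_\beta e_c=\cj{\nu_\beta(c)}\,e_c$ for every cycle word $\beta$ for $c$.
\end{proposition}

\begin{proof}
The condition on cycle words implies \eqref{rev}, which was our only use of the reversing property. This proves sufficiency. Conversely, (iv) and \eqref{bessel} give $K\subseteq H_c^{(0)}$. Then $H_c=H$, and by \eqref{compress} and \eqref{root},
$$V_\beta e_c=P_KP_{H_c^{(0)}}S_\beta e_c=\cj{\nu_\beta(c)}\,e_c.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
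Finitely many contractions $g_i$ of a nonempty complete metric space have an attractor, that is, a nonempty compact set $X_0$ with $X_0=\bigcup_ig_i(X_0)$ \cite[Section 3]{Hut81}. This set is invariant. For $A$ in the commutant, \eqref{resolve} and \eqref{basic} give
\begin{equation}\label{pair}
\ip{Ae_s}{e_t}=\sum_{|\omega|=n}\nu_\omega(s)\cj{\nu_\omega(t)}\ip{Ae_{g_\omega(s)}}{e_{g_\omega(t)}},\qquad(s,t\in\mathcal T).
\end{equation}

\begin{lemma}\label{diag}
Let $A$ be in the commutant, and suppose that $a=|\ip{Ae_s}{e_t}|>0$. Then there is a point $z\in X_0$ with $|\ip{Ae_z}{e_z}|\geq a$ that lies in every closed invariant set containing $s$ or $t$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\sum_{|\omega|=n}|\nu_\omega(s)\nu_\omega(t)|\leq1$. So for each $n$, \eqref{pair} provides a word $\alpha_n$ of length $n$, possible from both $s$ and $t$, with
$$\bigl|\ip{Ae_{g_{\alpha_n}(s)}}{e_{g_{\alpha_n}(t)}}\bigr|\geq a.$$
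Fix $x\in X_0$. Along a subsequence, $g_{\alpha_n}(x)$ converges to some $z\in X_0$. Since $g_{\alpha_n}$ has Lipschitz constant $r^n$, the points $g_{\alpha_n}(s)$ and $g_{\alpha_n}(t)$ converge to $z$ along the same subsequence. Both assertions follow.
\end{proof}

Let $M$ be a minimal set. By \eqref{step}, $K(M)$ is co-invariant, so $H(M)=[K(M)]$ is reducing. Lemma \ref{diag}, with $A=I$ and $s=t\in M$, shows that $M$ meets $X_0$. By minimality, $M\subseteq X_0$. Minimality also shows that any other minimal set $M'$ is disjoint from $M$, so the lemma with $A=I$ gives $K(M)\perp K(M')$. For $x\in K(M)$ and $y\in K(M')$ we then have $\ip{S_\omega x}{y}=\ip{x}{S_\omega^*y}=0$. Thus the reducing subspace $H(M)^\perp$ contains $K(M')$, and therefore $H(M')$.

Choose one point in each minimal set. The corresponding vectors are orthonormal and lie in the compact set $\{e_t:t\in X_0\}$, so there are finitely many. Denote the sets by $M_1,\dots,M_p$, the points by $c_1,\dots,c_p$, and put $Q_j=P_{H(M_j)}$. We claim that every $A$ in the commutant satisfies
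\begin{equation}\label{comm}
A=\sum_{j=1}^p\ip{Ae_{c_j}}{e_{c_j}}Q_j.
\end{equation}
Let $B$ be the difference of the two sides, which also lies in the commutant. The function $f(t)=|\ip{Be_t}{e_t}|$ is continuous, vanishes at every $c_j$, and is subharmonic by \eqref{pair}. By Lemma \ref{max}, the points where $f|_{X_0}$ is largest form a nonempty compact invariant set. By Zorn's lemma and compactness, this set contains a minimal set, and hence some $c_j$. So $f=0$ on $X_0$. Lemma \ref{diag} now gives $\ip{Be_s}{e_t}=0$ for all $s,t$, that is, the compression of $B$ to $K$ is zero. By Lemma \ref{unique}, with $Y_0=K$ and $Y=H$, we get $B=0$.

For $A=I$, formula \eqref{comm} says that $H=\bigoplus_jH(M_j)$. An intertwiner from $H(M_j)$ to $H(M_k)$, extended by zero, lies in the commutant. By \eqref{comm} it is scalar if $j=k$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frames}]
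Let $s\neq t$ be in $M_j$, and let $\delta$ be the least distance between distinct points of $M_j$. A word of length $n$ that is possible from both $s$ and $t$ sends them to distinct points of $M_j$, so $\delta\leq r^nd(s,t)$. For large $n$ there is thus no such word, and \eqref{pair} with $A=I$ gives $e_s\perp e_t$. Hence $\{V_i\}$ acts on $K(M_j)$ as a separating random walk. The points that can be reached from a given $t\in M_j$ form a finite invariant set, which must be $M_j$. So the walk is irreducible.

By Theorem \ref{main}(d), $H_{c_j}=H(M_j)$. If the actions are reversing, Theorem \ref{main}(e) and Theorem \ref{decomp} give, for $v\in K$,
$$\sum_{j=1}^p\sum_{\omega\in\Omega_{c_j}^{(0)}}|\ip{v}{V_\omega e_{c_j}}|^2=\sum_{j=1}^p\|P_{H(M_j)}v\|^2=\|v\|^2.$$
\end{proof}

\section{Examples}

In all three examples $N=2$.

\begin{example}
The reversing hypothesis cannot simply be deleted. On $K=L^2[0,1]$, let $V_if(x)=\sqrt2f(2x-i)$ for $x\in[\frac i2,\frac{i+1}2)$, and $V_if(x)=0$ elsewhere. These are Cuntz isometries, so $H=K$. The constant function $e_c=1$ satisfies $V_i^*e_c=e_c/\sqrt2$, which defines a simple action on a one-point graph. Both digits are cycle words, and $H_c^{(n)}$ consists of the step functions on dyadic intervals of length $2^{-n}$. So (i) holds. But $\Omega_c^{(0)}=\{\ty\}$, and (iv) fails.
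\end{example}

\begin{example}
The condition in Proposition \ref{sharp} is strictly weaker than reversing. Let $e_1,e_2,e_3$ be the standard basis of $K=\bc^3$, and put
$$V_0e_1=\frac{e_2+e_3}{\sqrt2},\quad V_1e_1=\frac{e_2-e_3}{\sqrt2},\quad V_0e_2=e_1,\quad V_1e_2=V_0e_3=V_1e_3=0.$$
This row co-isometry acts as an irreducible random walk on $M=\{1,2\}$, because $V_0^*e_1=e_2$, $V_1^*e_1=0$ and $V_0^*e_2=V_1^*e_2=e_1/\sqrt2$. The action is not reversing, since $V_0e_1$ is not a multiple of $e_2$. The cycle words for $c=1$ are $00$ and $01$. The nonzero vectors in (iv) are $e_1$, $V_0e_1$ and $V_1e_1$, and they form an orthonormal basis.
\end{example}

\begin{example}
Simplicity is needed to link (iv) with (iii). On $K=K_0=\bc^2$, let $V_0$ exchange $e_1$ and $e_2$, and let $V_1=0$. The action is irreducible and reversing, and $00$ is the only cycle word for $c=1$. The nonzero vectors in (iv) are $e_1$ and $e_2$, so (i) and (iv) hold. The operator $T=V_0$ shows that (iii) fails.
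\end{example}

\end{document}
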